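\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\bm{e}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bg}{\bm{\gamma}}
\begin{document}
\title{Exact Dynamical Correlation Functions of the Multicomponent\\
Calogero-Sutherland Model at Arbitrary Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Calogero-Sutherland model with $K$ species of particles is solved for its
ground state dynamics at arbitrary populations of the species. The form factors
of the density of each species, and of the operator that removes a particle, are
shown to be simple products for every real coupling $\lambda>0$. At rational
$\lambda$ the thermodynamic limit is proved to exist. The density-density
correlation functions and the hole propagators are then finite sums of explicit
integrals, valid at all momenta. For equal populations the result proves the
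$SU(K)$ formula conjectured by Kato, Yamamoto and Arikawa and extends it to
rational coupling.
\end{abstract}
\maketitle

Fractional exclusion statistics \cite{haldane} allows several species of
particles to use up one another's states. In the Calogero-Sutherland model (CSM)
\cite{suth} this idea can be compared with exact dynamics. For one species, Ha
\cite{ha} and Lesage, Pasquier and Serban \cite{lps} found the dynamical
density-density correlation function and the hole propagator at rational
coupling. The equal-time correlations are now known at every real coupling
\cite{sine}. For several species, the exact dynamics has been confined to the
singlet state, in which all species share one Fermi sea. When the populations
differ, the seas are nested and an excitation created at one Fermi point can
travel past the others.

In this Letter I solve the problem for any number of species and any
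populations. I first show that the form factors of the finite system factorize
for every real coupling. I then derive the selection rule for the intermediate
states and take the thermodynamic limit. The main tool is the theory of
nonsymmetric Jack polynomials.

The model \cite{model} describes $N$ fermions with colors $\sigma=1,\dots,K$ on a
ring of length $L$,
\begin{equation}
H=-\sum_j\frac{\partial^2}{\partial x_j^2}
+\sum_{i<j}\frac{2\lambda(\lambda+P_{ij})}{(L/\pi)^2\sin^2[\pi(x_i-x_j)/L]},
\qquad\lambda>0,
\end{equation}
where $P_{ij}$ exchanges colors. The populations $N_1\ge\dots\ge N_K$ are
conserved. I take them odd, so that the lowest state $|0\rangle$ with these
populations is unique. In the thermodynamic limit $N_\sigma/L\to\rho_\sigma>0$,
with $N_\sigma=N_\tau$ whenever $\rho_\sigma=\rho_\tau$.

For the $K=2$ singlet at integer $\lambda$, the hole propagator \cite{ky}, the
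density and spin correlations \cite{uglov,ya} and the particle propagator
\cite{nk} are known. For the $SU(K)$ singlet, the color correlations were
obtained in Ref.~\cite{ysak} and the density correlation was conjectured in
Ref.~\cite{kya}. The results I know for polarized states concern the lattice
limits of the model. They are selection rules and one transverse spin correlation
\cite{th}, and structure factors at small momentum \cite{as}.

The main result is stated as follows. Let $\lambda=p/q$ in lowest terms. The
Fermi points $\pm k_\sigma$, with
\begin{equation}
k_\sigma=\pi\Big(\rho_\sigma+\lambda\sum_\tau\min(\rho_\sigma,\rho_\tau)\Big),
\end{equation}
cut the real line into zones. The zone containing $v$ has occupancy
$a=\#\{\sigma:|v|<k_\sigma\}$. Charges are vectors in a space with basis
$\bb_1,\dots,\bb_K$. I write $\bar e$ for the sum of the components of $\be$, and
set
\begin{equation}
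(\bb_\sigma,\bb_\tau)=\delta_{\sigma\tau}+\lambda,\qquad d_a=1+a\lambda,\qquad
\bu_a=(\bb_1+\dots+\bb_a)/d_a .
\end{equation}
An excitation $i$ has a color $\sigma_i$ and a pseudo-momentum $v_i$ in a zone of
occupancy $a_i$. It is a quasi-hole ($\epsilon_i=-1$) if $\sigma_i\le a_i$ and a
quasi-particle ($\epsilon_i=1$) otherwise. Its charge and statistical parameter
are
\begin{equation}
\be_i=\epsilon_i(\bb_{\sigma_i}-\lambda\bu_{a_i}),\qquad
\bar e_i=\epsilon_i/d_{a_i},\qquad g_i=(\be_i,\be_i)=1+\lambda\bar e_i .
\label{charge}
\end{equation}

A {\it word} $W$ lists the colors and zones of excitations $v_1<\dots<v_n$. Its
height function is $\theta(v)=-q^{-1}\sum_{v_i<v}\bar e_i$. Put $S_i=1$ for a
quasi-hole, and
\begin{equation}
S_i=4\sin^2[\pi p\,\theta(v_i\pm0)]\quad\text{for a quasi-particle with }\pm v_i>0 .
\label{sines}
\end{equation}
The word is {\it admissible} if (a) $\sum_i\be_i=0$, (b) $\theta$ is an integer at
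every Fermi point, and (c) exactly one $S_i$ vanishes and it has $v_i>0$. This
vanishing $S_i$ is then replaced by $(2\pi/d_{a_i})^2$. There are finitely many
admissible words, and in the thermodynamic limit
\begin{equation}
\langle0|\rho_\sigma(x,t)\rho_\tau(0,0)|0\rangle-\rho_\sigma\rho_\tau
=\frac1{2\pi^2}\sum_W\int d^nv\;Q_\sigma Q_\tau\,F_W(v)\cos(Qx)\,e^{-iEt}.
\label{main}
\end{equation}
The sum is over admissible words, and the integral is over ordered $v_i$ in their
zones. The momenta and the energy are
\begin{equation}
\sum_\sigma Q_\sigma\bb_\sigma=\sum_iv_i\be_i,\qquad Q=\sum_\sigma Q_\sigma,\qquad
E=\sum_i\bar e_iv_i^2,
\label{QE}
\end{equation}
and the form factor is
\begin{equation}
F_W=\prod_i\left[\frac{S_i\,d_{a_i}^{\,g_i-1}\Gamma(g_i)}{2\pi}
\prod_{\sigma=1}^K|v_i^2-k_\sigma^2|^{\lambda(\be_i,\bu_\sigma-\bu_{\sigma-1})}\right]
\prod_{i<j}|v_i-v_j|^{2(\be_i,\be_j)} .
\label{F}
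\end{equation}
The limit means that the spectral measure in $(Q,E)$ converges when tested
against any continuous function that vanishes for large $|Q|$.

For equal populations an admissible word has $q$ quasi-particles and $Kp+q$
quasi-holes, with $p$ more holes than particles of each color, and
$\prod_iS_i=(2\pi q)^2$. For $K=1$, Eq.~(\ref{F}) is the form factor of
Ref.~\cite{ha} at coupling $1+\lambda$. At integer $\lambda$, summing
Eq.~(\ref{main}) over $\sigma$ and $\tau$ gives the integral conjectured in
Ref.~\cite{kya}. For $K=2$ it agrees with Ref.~\cite{ya}, including the constant.

The simplest polarized case is $K=2$, $\lambda=1$. Mark holes by bars and the
points $-k_2,k_2,k_1$ by vertical lines. The admissible words are
\[
|\;|\,\bar1\bar1\,|\,1\,,\qquad
|\,\bar2\bar2\bar2\,|\,22\,|\;,\qquad
\bar1\bar1\,|\;|\;|\,1\,,\qquad
(\bar12)^i\,|\,\text{three holes}\,|\,(2\bar1)^j\,|\,\sigma ,
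\]
where a word of the last family has $3-\sigma$ holes of color $1$ in all. The
first two words are the minimal excitations of one-species models with couplings
$2$ and $3/2$. The others straddle several Fermi points.

I now describe the eigenstates, for any real $\lambda>0$. Let
$z_j=e^{2\pi ix_j/L}$ and divide the indices $j$ into consecutive blocks of colors
$1,\dots,K$. A state is determined by its component
$\prod_{i<j}|z_i-z_j|^\lambda\,\Phi(z)$ with this color assignment, where $\Phi$
is antisymmetric in each block. The scalar product of two $\Phi$'s is the average
over the torus with weight $\prod_{i<j}|z_i-z_j|^{2\lambda}$.

I use the following known facts \cite{jack,bghp}. The nonsymmetric Jack
polynomials $E_\eta$, $\eta\in\mathbb Z^N$, form an orthogonal basis. They are
triangular in the monomials with respect to the dominance order of sorted
exponents. They diagonalize the operators
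\begin{equation}
Y_j=z_j\partial_j+\lambda\sum_{l<j}\frac{z_j}{z_j-z_l}(1-s_{jl})
+\lambda\sum_{l>j}\frac{z_l}{z_j-z_l}(1-s_{jl})+\lambda(N-j),
\end{equation}
where $\partial_j=\partial/\partial z_j$ and $s_{jl}$ exchanges $z_j$ and $z_l$.
The eigenvalues are
\begin{equation}
y_j=\eta_j+\lambda\,\#\{l:\eta_l<\eta_j,\text{ or }\eta_l=\eta_j\text{ and }l>j\},
\end{equation}
and $H$ acts on $\Phi$ as $(2\pi/L)^2\sum_j[Y_j-\lambda(N-1)/2]^2$. Normalize
$E_\eta(1,\dots,1)=1$, and let $s_i=s_{i,i+1}$ and
$\Omega\Phi=z_N\Phi(z_N,z_1,\dots,z_{N-1})$. In terms of the transform
$\hat\Phi(y)=\langle E_\eta,\Phi\rangle$ \cite{cher}, the recursions for $E_\eta$
read
\begin{equation}
\widehat{s_i\Phi}(y)=\hat\Phi(s_iy)
+\lambda\frac{\hat\Phi(y)-\hat\Phi(s_iy)}{y_i-y_{i+1}},\qquad
\widehat{\Omega\Phi}(y)=\hat\Phi(y_N-1,y_1,\dots,y_{N-1}).
\label{hecke}
\end{equation}
The first rule also defines an action of the permutations on polynomials in $y$.
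A function is antisymmetric in a block $X$ under this action when it is
$\Delta(X)=\prod_{i<j\in X}(y_i-y_j-\lambda)$ times a function symmetric in $X$.

The eigenstates are therefore labeled by {\it motifs}
$\kappa=(\kappa_1,\dots,\kappa_K)$, where $\kappa_\sigma$ is the set of the
$N_\sigma$ distinct integers $\eta_j$ in block $\sigma$. Order the sites
$(m,\sigma)$ by increasing $m$, and for equal $m$ by decreasing $\sigma$. A site
is occupied if $m\in\kappa_\sigma$. If $R(m,\sigma)$ is the number of occupied
sites below it, put $y(m,\sigma)=m+\lambda R(m,\sigma)$. On the occupied sites
these are the $y_j$.

For nested intervals $I_\sigma=[l_\sigma,r_\sigma]$,
$I_1\supseteq\dots\supseteq I_K$, the eigenstate with motif $(I_1,\dots,I_K)$ is
\begin{equation}
J=\prod_\sigma\prod_{j\in\sigma}z_j^{l_\sigma}\prod_{i<j\in\sigma}(z_i-z_j).
\end{equation}
To see this, take a convex function $\varphi$ on the integers that is smaller on
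each $I_\sigma$ than off it. This motif is the only minimizer of
$\sum_j\varphi(\eta_j)$, and by triangularity no larger value occurs in $J$.

The ground state has $l_\sigma=-r_\sigma$, and I denote its data by a superscript
$0$. Indeed, up to constants the energy is
$\sum_j\eta_j^2+\lambda\sum_{i<j}|\eta_i-\eta_j|$. Only the centered intervals
minimize the first sum. They also minimize the second: with each color labeled in
order it is at least $\sum_{j,l}\eta_j\,{\rm sgn}(\eta^0_j-\eta^0_l)$, and two
particles of one color with $\eta^0=\pm m$ are at least $2m$ apart.

For $m\notin I_K$ and a parameter $c$, define
\begin{equation}
\xi_m=m+\lambda\sum_\sigma\#\{m'\in I_\sigma:m'<m\}
-\begin{cases}0,&m<l_K,\\ \lambda+c,&m>r_K.\end{cases}
\end{equation}
With the intervals of the ground state, let
\begin{align}
A_c(\kappa)&=\prod_\sigma\prod_{m\in\kappa_\sigma}\prod_{m'\notin I_\sigma}
|y(m,\sigma)-\xi_{m'}|,\nonumber\\
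B(\kappa)&=\prod_\sigma\prod_{m\in\kappa_\sigma}\prod_{m'\notin\kappa_\sigma}
|y(m,\sigma)-y(m',\sigma)|,\nonumber\\
w(\kappa)&=\lim_{c\to0}\frac1{c^2}\,
\frac{A_c(\kappa)^2\,B(\kappa^0)}{A_c(\kappa^0)^2\,B(\kappa)}.
\label{w}
\end{align}
The products are cut off at $|m'|\le\Lambda$, and $\Lambda\to\infty$ in the ratio.
At {\it finite} $N$ and $L$, and for {\it every real} $\lambda>0$,
\begin{equation}
\langle0|\rho_\sigma(x,t)\rho_\tau(0,0)|0\rangle-\frac{N_\sigma N_\tau}{L^2}
=\frac1{2\pi^2}\sum_{\kappa\ne\kappa^0}Q_\sigma Q_\tau\,w(\kappa)\cos(Qx)\,e^{-iEt}.
\label{finite}
\end{equation}
Here $Q_\sigma=(2\pi/L)\sum_{j\in\sigma}(y_j-y_j^0)$, $Q=\sum_\sigma Q_\sigma$, and
$E$ is the excitation energy.

Equation (\ref{finite}) rests on the following identity. Let
$V_c=\prod_j(1-z_j)^{-c}$, expanded as a power series, with $c$ generic. For any
nested intervals,
\begin{equation}
\widehat{V_cJ}\;\propto\;\prod_\sigma\Delta(\sigma)\prod_{j\in\sigma}f_\sigma(y_j),
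\qquad
f_\sigma(y)=\frac{\Gamma(y+1-\xi_{r_1+1})}{\Gamma(y+1-l_1)}
\prod_{m\in I_1\setminus I_\sigma}(y-\xi_m).
\label{key}
\end{equation}
Intervals with a common end are essentially covered by the known binomial formula
\cite{fmn}, and a related constant term is evaluated in Ref.~\cite{zhou}. The new
point is that the product survives when the intervals slide. Write
$p_n=\sum_jz_j^n$. The identity has a companion in which $V_c$ is replaced by
$e^{p_1}$ and all factors containing $c$ are dropped. Steps (i)--(iv) prove both,
and step (v) gives Eq.~(\ref{finite}).

(i) Let a block $X$ of $n$ variables stand just before a block $X'$ of $n'\ge n$
variables, and let $G$ be a polynomial of degree at most $n'-n$. Moving $X$ behind
$X'$ by the rule (\ref{hecke}) gives
\begin{equation}
\Delta(X)\Delta(X')\prod_{y\in X}G(y)\;\longmapsto\;
\Delta(X')\Delta(X)\prod_{y\in X}G(y+\lambda).
\label{swap}
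\end{equation}
The proof uses a wheel condition \cite{kas}. Add a block $X''$ of $n'-n$ spectator
variables and consider $\Delta(X')\Delta(X\cup X'')$, in the order $X',X,X''$. It
has degree at most $n'-1$ in each variable. It vanishes whenever
$y_i-y_j=y_j-y_k=\lambda$ with $i<j<k$. Rule (\ref{hecke}) preserves both
properties, the second because the coefficient of $\hat\Phi(s_iy)$ vanishes at
$y_i-y_{i+1}=\lambda$.

Now move $X$ in front of $X'$. By antisymmetry the result is
$\Delta(X)\Delta(X')\Delta(X'')$ times a polynomial, which by the degree bound
does not depend on $X'$. The wheel condition then forces this polynomial to vanish
when $y-y''=2\lambda$, for $y\in X$ and $y''\in X''$. Terms of top degree are only
permuted, so it equals $\prod(y-y''-2\lambda)$. Before the move the corresponding
factor was $\prod(y-y''-\lambda)$. This is the inverse of (\ref{swap}) for an
arbitrary $G$ of degree $n'-n$. Lower degrees follow by sending roots to infinity.

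(ii) Suppose $l_{a+1}>l_a$, and lower $I_{a+1},\dots,I_K$ by one unit. This is done
by applying $\Omega^{-n}$, with $n=N_{a+1}+\dots+N_K$, which brings these blocks to
the front and replaces their $y_j$ by $y_j+1$. They are then moved back past the
blocks $1,\dots,a$ in turn. Assume Eq.~(\ref{key}). I claim that just before a
block $\sigma>a$ passes block $b$, the function attached to its variables is
\begin{equation}
f_b(y)\prod_{m\in(I_b+1)\setminus I_\sigma}(y-\xi_m+d_{b-1}).
\label{slide}
\end{equation}
For $b=1$ this is $f_\sigma(y+1)$, because
$f_1(y+1)/f_1(y)=(y+1-\xi_{r_1+1})/(y+1-\xi_{l_1})$. The factor $f_b$ is common to
the two blocks and commutes with their exchange. The remaining product has degree
$N_b-N_\sigma$, so by (i) the exchange turns $d_{b-1}$ into $d_b$.

If $b<a$, the factors with $m-1\in I_b\setminus I_{b+1}$ have
$\xi_m-d_b=\xi_{m-1}$. They make up $f_{b+1}/f_b$, which gives (\ref{slide}) for
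$b+1$. If $b=a$, then $\xi_m-d_a$ is the $\xi_{m-1}$ of the lowered intervals, and
Eq.~(\ref{key}) is recovered for them. The move is invertible, and such moves
connect all nested positions with the same $I_1$. The same computation applies to
the companion. It is thus enough to prove each identity for one position. A common
translation of the intervals is a power of $\Omega^N$, so I may set $l_1=0$.

(iii) The series $\Phi=e^{p_1}$ is symmetric and obeys $Y_N\Phi=\Omega\Phi$. By
induction on the degree, $\hat\Phi\propto\prod_j\Gamma(y_j+1)^{-1}$. A polynomial
$G$ of degree $D$ is built from $1$ by permutations and at most $D$ applications
of $\Omega$. By Eq.~(\ref{hecke}), the transform of $e^{p_1}G$ is therefore
$\prod_j\Gamma(y_j+1)^{-1}$ times a polynomial of degree at most $D$. For $G=J$
with all $l_\sigma=0$, antisymmetry and degree force this polynomial to be a
multiple of $\prod_\sigma\Delta(\sigma)$. By (ii) the companion holds for all
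positions.

(iv) Now let all $r_\sigma=r$. Then $J(z/(1-z))=V_rJ$, and so
\begin{equation}
V_cJ=e^{U}J,\qquad U=\sum_jz_j^2\partial_j+(c-r)p_1
=\tfrac12\Big[\sum_jY_j^2,\,p_1\Big]+\big(c'-\tfrac12\big)p_1,
\end{equation}
where $c'=c-r-\lambda(N-1)$. Each $z_j$ is a product of permutations and one
$\Omega$. Hence $p_1$ raises a single element $y$ of the set $\{y_j\}$ by one, and
the matrix element of $U$ is $y+c'$ times that of $p_1$. Thus
$U={\cal G}p_1{\cal G}^{-1}$ with ${\cal G}=\prod_j\Gamma(Y_j+c')$. Since $J$ is an
eigenvector of ${\cal G}$, we get $V_cJ\propto{\cal G}e^{p_1}J$. This is
Eq.~(\ref{key}) for one position, and hence for all.

(v) Let $\mu(y)=\|E_\eta\|^{-2}$. Unitarity of $s_i$ gives
$\mu(y)/\mu(s_iy)=(u+\lambda)/(u-\lambda)$ when $\eta_i\ne\eta_{i+1}$, with
$u=y_i-y_{i+1}$. Unitarity of $\Omega$ makes $\mu$ invariant under the cyclic
shift in Eq.~(\ref{hecke}). These relations fix the known norms \cite{jack} in the
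form
\begin{equation}
\mu\propto\prod_{i<j}\phi(y_i-y_j),\qquad
\phi(u)=\frac{\Gamma(u+1+\lambda)}{\Gamma(u+1-\lambda)},\quad
\phi(-u)=\frac{\Gamma(u+\lambda)}{\Gamma(u-\lambda)}\quad(u>0).
\label{mu}
\end{equation}
Sum $\mu\prod_\sigma\Delta(\sigma)^2$ over the permutations within blocks, using
the fact that $\prod_{i<j}[1-\lambda/(y_i-y_j)]$ averages to one. A pair of equal
color at distance $u$ then has weight $u\Gamma(u+1+\lambda)/\Gamma(u-\lambda)$. A
pair of different colors keeps its factor $\phi$.

The product of these weights is proportional to $1/B$. To see this, first let $m'$
in $B$ run over all $m'\ne m$. The distances increase in unit steps, with an extra
$\lambda$ whenever an occupied site is passed, so the product telescopes. For two
occupied sites at distance $u$, with colors $\sigma$ above and $\tau$ below, the
upper one contributes $\Gamma(u+\iota-\lambda)/\Gamma(u+\iota)$ and the lower one
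$\Gamma(u+\iota')/\Gamma(u+\iota'+\lambda)$. Here $\iota$ and $\iota'$ are the
indicators of $\sigma<\tau$ and $\sigma\le\tau$. Removing the occupied $m'$ divides
by $u^2$ when $\sigma=\tau$, and the inverse weights result.

In the same way $A_c\propto\prod_j|f_{\sigma_j}(y_j)|$. This uses the reflection
formula, whose sines have a product independent of $\kappa$ because the $y_j$
equal $0,\lambda,\dots,(N-1)\lambda$ modulo integers. In both products the cutoff
leaves factors $\Gamma(\Lambda+y_j+{\rm const})\Gamma(\Lambda-y_j+{\rm const})$,
whose ratios tend to one.

The term of lowest degree in $V_cJ$ is $J$. The ratio of $A$'s and $B$'s in
Eq.~(\ref{w}) is therefore $|\langle\kappa|V_c|0\rangle|^2$ for normalized states.
Since $V_c=1+c\sum_{n>0}p_n/n+O(c^2)$, it follows that
$|\langle\kappa|p_n|0\rangle|^2=n^2w(\kappa)$, with $n=LQ/2\pi$. Finally,
$[Y_j,p_n]=nz_j^n$ gives
\begin{equation}
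\Big\langle\kappa\Big|\sum_{j\in\sigma}z_j^n\Big|0\Big\rangle
=\frac{Q_\sigma}{Q}\,\langle\kappa|p_n|0\rangle .
\end{equation}
Adding the modes $n<0$ by reflection proves Eq.~(\ref{finite}).

I turn to the thermodynamic limit at $\lambda=p/q$. Step (vi) gives the selection
rule and step (vii) the asymptotic form of $w$. Steps (viii) and (ix) show that
excitations close to one another or to a Fermi point add no further term.

(vi) Call a site a hole if it is occupied only in $\kappa^0$, and a particle if it
is occupied only in $\kappa$. For each integer $\ell$ define a path on the ordered
sites by
\begin{equation}
h_\ell(m,\sigma)=R^0(m-\ell p,\sigma)-R(m,\sigma)-\ell q .
\end{equation}
It begins and ends at $-\ell q$. It steps down at the sites that are occupied in
$\kappa$ and empty in $\kappa^0$ translated by $\ell p$. Inside a zone,
$h_\ell=h_0-\ell qd_a$. A factor of $A_0$ can vanish only if $m-m'=\ell p$ for some
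$\ell$. It does so exactly when $h_\ell$ steps from $0$ to $-1$ at $m<\ell p$, or
from $1$ to $0$ at $m>\ell p$. A zero of the first kind persists for $c\ne0$, and
one of the second kind gives a factor $c$. Hence {\it $w(\kappa)\ne0$ if and only
if there is no zero of the first kind and exactly one of the second.}

If $\kappa\ne\kappa^0$ and $h_0$ has no zero of the first kind, then $h_0$ has one
of the second kind. Indeed, let $\tau$ be the largest excited color. The interval
$I_\tau$ contains a hole and no particle, so $h_0\ge1$ at its right end, and $h_0$
must later return to $0$. Consequently, when $w\ne0$, no path with $\ell\ne0$ has a
zero. In particular $h_1\le0$ for $m>p$, and so $h_0\le Kp+q$ there.

Let $n_\sigma$ be the number of particles of color $\sigma$, which equals the
number of holes of that color. These particles lie outside $I_\sigma$, where all
holes have smaller colors. As $h_0\ge0$ on the left,
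\[
n_\sigma\le Kp+q+\sum_{\tau<\sigma}n_\tau .
\]
The number of excited sites is thus bounded independently of $L$.

(vii) To a product $\prod_iu_i^{n_i}$ of positive numbers attach the series
$\chi(\beta)=\sum_in_ie^{-\beta u_i}$. The product is recovered as
$\Pi[\chi]=e^{-\zeta'(0)}$, where
$\zeta(s)=\Gamma(s)^{-1}\int_0^\infty\beta^{s-1}\chi\,d\beta$. The map $\Pi$ turns
sums into products, and
\begin{equation}
\Pi\Big[\frac{e^{-\beta u}}{1-e^{-\beta d}}\Big]
=\frac{\sqrt{2\pi}\,d^{1/2-u/d}}{\Gamma(u/d)},\qquad
\Pi[e^{-\beta u}G(\beta)]=u^{G(0)}\,[1+O(1/u)].
\label{zeta}
\end{equation}
The second formula holds for a fixed $G$ that is smooth on $\beta\ge0$ and grows at
most exponentially, as one sees by subtracting $G(0)$. Let $\chi$ be the series of
$w(\kappa)$, with the vanishing factor omitted. The first formula and the remark on
the cutoff in (v) give $w=\Pi[\chi]$.

Call the excited sites and the Fermi points (the distinct ends of the $I_\sigma$)
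{\it marked points}. An $r$-cluster is a maximal chain of marked points with gaps at
most $r$. Fix a constant $r_0$ that is large compared with the bounds in (vi). Let
$\alpha_\sigma(m)$ equal $e^{\beta y(m,\sigma)}$ on occupied sites and zero on empty
ones, and let $\omega_\sigma(m)$ be the reverse. Between $r_0$-clusters these
sequences are geometric or zero. Isolate cluster $i$ by continuing them
geometrically on both sides, and let the $K$-vectors $\alpha_i$ and $\omega_i$ be
their sums over $m$. Tails are summed as rational functions, so a two-sided
geometric series has sum zero and $\sum_i\alpha_i$ is the full sum.

With $T=e^{\lambda\beta}$, the definition of $y$ gives
\[
e^{\beta y(m+1,\sigma)}-e^\beta e^{\beta y(m,\sigma)}
=(T-1)\Big[e^\beta\sum_{\tau\le\sigma}\alpha_\tau(m)
+\sum_{\tau>\sigma}\alpha_\tau(m+1)\Big].
\]
Summing over $m$ yields $\omega_i=-M\alpha_i$, where $(e^\beta-1)M_{\sigma\tau}$
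equals $e^\beta(T-1)$, $e^\beta T-1$ or $T-1$ for $\tau<\sigma$, $\tau=\sigma$ or
$\tau>\sigma$. Let a star denote $\beta\to-\beta$. Then $TM^*$ is the transpose of
$M$, and $M_{\sigma\tau}\to\delta_{\sigma\tau}+\lambda$ as $\beta\to0$. Writing
$\{\alpha,\alpha'\}=\alpha^*\cdot M\alpha'$, we have
\begin{equation}
\alpha_i^*\cdot\omega_j=-\{\alpha_i,\alpha_j\},\qquad
\omega_i^*\cdot\alpha_j=-T^{-1}\{\alpha_i,\alpha_j\}.
\label{sym}
\end{equation}

Every product in Eq.~(\ref{w}) pairs occupied with empty sites of one color, and
between clusters one of the two sequences vanishes. It follows that
\begin{equation}
\chi=\sum_i\chi_i+\sum_{i>j}\chi_{ij},
\label{split}
\end{equation}
where the clusters are numbered upward. Here $\chi_i$ is the series of the isolated
cluster $i$, and each product contributes to $\chi_{ij}$ a term of the form
$\alpha_i^*\cdot\omega_j+\omega_i^*\cdot\alpha_j$. To check this, cut the line
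between two clusters and complete each half by its geometric tail. The two tails
have opposite sums, and no term contains a tail of both sequences. The few factors
of $A_0$ whose sign disagrees with the order of the sites belong to the $\chi_i$.

Let $\delta_i=\alpha_i-\alpha_i^0$. The sum $\alpha_i^0$ vanishes unless the cluster
contains a Fermi point, and I put $\varsigma_i=1$ for a right one and $-1$ for a
left one. In $A_0$ the empty sites are those of $\kappa^0$, with an extra factor
$T^{-1}$ on the right. Using Eq.~(\ref{sym}), the four products combine into
\begin{equation}
\chi_{ij}=(1+T^{-1})\{\delta_i,\delta_j\}
+(1-T^{-1})\big[\varsigma_j\{\delta_i,\alpha_j^0\}
-\varsigma_i\{\alpha_i^0,\delta_j\}\big].
\end{equation}

Give each excited site the charge (\ref{charge}). Give a Fermi point the charge
$\bff=\lambda h_0(\bu_{\rm right}-\bu_{\rm left})$ and the background charge
$\bg=\lambda(\bu_{\rm inner}-\bu_{\rm outer})$, where the subscripts name the
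adjacent zones. Excited sites have $\bg=0$. Let $\be_i$ and $\bg_i$ be the totals
for cluster $i$. Since $y=y^0-\lambda h_0$, summing the tails gives
\begin{equation}
\delta_i=e^{\beta y_i}[\be_i+O(\beta)],\qquad
\lambda\beta\,\varsigma_i\alpha_i^0=e^{\beta y_i}[\bg_i+O(\beta)],
\label{delta}
\end{equation}
where $y_i$ is a value of $y$ in the cluster. Thus $\chi_{ij}$ is regular at
$\beta=0$, and Eq.~(\ref{zeta}) gives
\begin{equation}
w=\prod_i\Pi[\chi_i]\prod_{i>j}(y_i-y_j)^{\nu_{ij}}
\Big[1+O\Big(\frac1{y_i-y_j}\Big)\Big],\qquad
\nu_{ij}=2(\be_i,\be_j)+(\be_i,\bg_j)+(\bg_i,\be_j).
\label{gas}
\end{equation}
By (vi) there are finitely many types of cluster, so the error is uniform and the
$\Pi[\chi_i]$ are bounded. Since $\nu$ is bilinear, we also have
\begin{equation}
w\le{\rm const}\prod_{i>j}(1+|m_i-m_j|)^{\nu_{ij}},
\label{bound}
\end{equation}
where $i$ and $j$ now run over single marked points.

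Three values of $\Pi[\chi_i]$ are needed. The first is for a {\it shifted edge},
which is a cluster where $\kappa$ coincides with a Fermi edge of $\kappa^0$
translated by $\ell p$, and $h_\ell=0$. Its values of $y$ are those of the ground
state, so $\delta_i=0$ and $\Pi=1$. The second is for a single hole in a zone with
$d_a=d$. Only $B(\kappa)$ contributes, through the distances $jd$ and
$jd-\lambda$, $j\ge1$. The third is for a single particle, where these distances
are $jd$ and $jd+\lambda$. In both cases Eq.~(\ref{zeta}) gives
$d^{\,g}\Gamma(g)/2\pi$.

For the particle, $A_0$ also contains the distances $|jd-\lambda h_0|$,
$j\in\mathbb Z$. Here $h_0$ is taken before the step on the left and after it on
the right. Their product is $|2\sin(\pi\lambda h_0/d)|$, or $2\pi/d$ if a zero is
omitted. With $\theta=h_0/qd$, its square is the factor $S_i$ of
Eq.~(\ref{sines}).

(viii) To an $r$-cluster $C$ with at most one Fermi point assign the exponent
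\[
D_C=(\text{number of gaps in }C)+\sum_{i>j\in C}\nu_{ij}+(\bff,\bff),
\]
where the last term is present only if $C$ contains a Fermi point. The product
$(\bu_a,\bb_\sigma)$ equals $1$ for $\sigma\le a$ and $1-1/d_a$ otherwise. This
gives $(\bg,\bff)=\lambda\bar f$ at each Fermi point. Together with
$g_i=1+\lambda\bar e_i$ and overall neutrality, it implies for a motif with $n$
excited sites that
\begin{equation}
n+\sum_{i>j}\nu_{ij}+\sum(\bff,\bff)=0 .
\label{degree}
\end{equation}
In the same way, $D_C=(\be_C,\be_C)+(\bg,\be_C)-\lambda\bar e_C$ for a cluster of
total charge $\be_C$ that contains a Fermi point.

Let $a>b$ be the occupancies on the two sides of that point. Let $n^-_\sigma$ count
the holes in $C$ of color $\sigma\le b$, and $n^+_\sigma$ the particles of color
$\sigma>a$, with totals $n^\pm$. Then
\[
\be_C=-\sum_{\sigma\le b}n^-_\sigma(\bb_\sigma-\lambda\bu_b)+\be'
+\sum_{\sigma>a}n^+_\sigma(\bb_\sigma-\lambda\bu_a),
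\]
where $\be'$ lies in the span of the $\bb_\sigma-\lambda\bu_b$ with
$b<\sigma\le a$, a span that contains $\bu_a-\bu_b$. The three terms are
orthogonal, and
\begin{equation}
D_C=D^-+D^++(\be',\be'),\quad
D^-=\sum_\sigma(n^-_\sigma)^2-\frac{\lambda n^-(n^--1)}{d_b},\quad
D^+=\sum_\sigma(n^+_\sigma)^2+\frac{\lambda n^+(n^+-1)}{d_a}.
\end{equation}
For a cluster without a Fermi point, $a=b$ and $D_C=D^-+D^+-1$. Clearly
$D^+\ge n^+$. Also $\lambda/d_b<1/b$ and
$\sum_\sigma(n^-_\sigma)^2\ge\max(n^-,(n^-)^2/b)$, so $D^-\ge1$ for $n^-\ge1$,
strictly for $n^-\ge2$. Hence $D_C\ge0$. Equality requires a single excitation, or
a neutral cluster at a Fermi point that involves only the colors $b<\sigma\le a$.

In the latter case, neutrality makes the net number of excitations of each of these
colors equal to $\pm\lambda h_0/d_a$, with $h_0$ taken on the inner side. This is
an integer only if $h_0=\ell qd_a$ for some integer $\ell$. Then $h_\ell=0$ on both
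sides of the cluster. In between, $h_\ell$ can only rise on the inner side of the
translated edge and only fall on the outer side. Unless the cluster is a shifted
edge, it therefore contains a zero of the first kind at a left Fermi point, or one
of the second kind at a right Fermi point. By (vi) this is possible only on the
right and with $\ell=0$. Erasing the cluster then leaves a motif whose $h_0$ has no
zero, and by (vi) that motif is $\kappa^0$. So for $w\ne0$ and $r\ge r_0$,
{\it $D_C>0$ unless $C$ is a single excitation, a shifted edge, or a neutral cluster
containing all the excitations.}

(ix) What remains is power counting of the usual kind \cite{wein}. Bound $Q$. Since
there is no particle to the left of $I_1$, all marked points then lie at
$|m|\le{\rm const}\cdot L$. Group the motifs by the order and type of their marked
points and by the sizes of the gaps, rounded to powers of two. The largest gap
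between two neighboring Fermi points is of order $L$ and is fixed by the others,
which leaves $n$ free gaps. By Eqs.~(\ref{bound}) and (\ref{degree}), the sum of
$w$ over one group is at most
\begin{equation}
{\rm const}\cdot\exp\Big(-\int_{r_0}^{c_0L}\frac{dr}r
\sum_{r\text{-clusters}}D_C\Big),
\label{count}
\end{equation}
where the constant $c_0$ is so small that no cluster has two Fermi points.

Call a motif {\it dilute} at scale $r$ if every $r$-cluster is a single excitation
or a shifted edge. Let $r_*\le c_0L$ be the largest such scale, or $r_0$ if there
is none. Above $r_*$ the sum in Eq.~(\ref{count}) exceeds a constant $D_0>0$, until
one neutral cluster contains all the excitations. If that happens at scale $r$,
Eq.~(\ref{delta}) gives $Q_\sigma=O(r/L)$. Each group thus contributes
$O[(r_*/L)^{\min(D_0,2)}]$ to $\sum|Q_\sigma Q_\tau|w$. No gap lies between $r_0$
and $r_*$, so the number of groups with $r_*$ in a given octave is
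$O[\ln^n(L/r_*)]$. The motifs with $r_*<\varepsilon L$ therefore contribute an
amount that tends to zero with $\varepsilon$, uniformly in $L$.

In the remaining motifs, $\theta=h_0/qd_a$ has the same integer value on both sides
of each shifted edge. The edges are neutral, so fixed populations mean
$\sum_i\be_i=0$. Together with (vi), this says that the single excitations form an
admissible word. Every admissible word arises in this way, so their number is
finite. Put $v_i=(2\pi/L)[y_i-\lambda(N-1)/2]$. Expanding Eq.~(\ref{delta}) in
$\beta$ gives Eq.~(\ref{QE}) up to $O(1/L)$. Equation (\ref{gas}) becomes
\[
w=F_W(v)\prod_i\frac{2\pi d_{a_i}}L\;[1+O(1/\varepsilon L)],
\]
and $2\pi d_{a_i}/L$ is the spacing of the allowed $v_i$. These motifs give a
Riemann sum for Eq.~(\ref{main}), away from its singularities. Letting $L\to\infty$
and then $\varepsilon\to0$ proves Eq.~(\ref{main}), along with the absolute
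convergence of the integrals at bounded $Q$.

The hole propagator follows from the same product. I adopt the natural exchange
statistics of Ref.~\cite{ha}, for which
\begin{equation}
\psi_\sigma(0)\Phi=\sqrt{N_\sigma/L}\;
\prod_{l\ne j}(1-z_l)^\lambda z_l^{-\lambda/2}\;\Phi\big|_{z_j=1},\qquad j\in\sigma,
\end{equation}
up to a phase. At even integer $\lambda$ this is the ordinary fermion operator. If
$\kappa'$ is a motif with one particle of color $\sigma$ missing, then for every
real $\lambda>0$
\begin{equation}
L\,|\langle\kappa'|\psi_\sigma(0)|0\rangle|^2
=\lim_{m\to\infty}m^2\,w\big(\kappa'\cup\{(m,\sigma)\}\big).
\label{hole}
\end{equation}

To prove this, let $f(y)=\Gamma(y+c-\lambda(N-1))/\Gamma(y+1)$. Apply
Eq.~(\ref{key}) with $N$ colors and $J=1$, and then Eq.~(\ref{hecke}). For any
polynomial $G$ this gives
\[
\widehat{V_cG}=\langle1,1\rangle\,{\cal R}_G(y)\prod_j\frac{f(y_j)}{f(\lambda(j-1))},
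\qquad\langle1,1\rangle=\frac{\Gamma(1+N\lambda)}{\Gamma(1+\lambda)^N},
\]
where ${\cal R}_G$ is rational and ${\cal R}_1=1$. The same $f$ belongs to
$V_{c-\lambda}$ in $N-1$ variables. As $y_j\to\infty$, ${\cal R}_G$ tends to the
function ${\cal R}$ of $G|_{z_j=1}$ in that smaller system. Indeed, this holds for
$G=1$ and all $j$, and both rules (\ref{hecke}) preserve it. An exchange involving
$y_j$ becomes a plain exchange, and $f(y_j-1)/f(y_j)\to1$.

By Eq.~(\ref{mu}) and Stirling's formula, the squared projection of $V_cG$ on
$E_\eta$ is then asymptotic to $y_j^{2c-2}/\Gamma(c)^2$ times that of
$V_{c-\lambda}G|_{z_j=1}$ on $E_{\eta'}$, where $\eta'$ omits $\eta_j$. The other
constants cancel, because $\mu=1/\langle1,1\rangle$ at $\eta=0$ and
$\prod_{k=1}^{N-1}\phi(k\lambda)
=\Gamma(1+N\lambda)\Gamma(1+(N-1)\lambda)/\Gamma(1+\lambda)$. Take $G=J$,
translated to $l_1=0$, and sum over the $N_\sigma$ choices of $j$. Stirling's
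formula is uniform near $c=0$, so $c\to0$ gives Eq.~(\ref{hole}).

In Eq.~(\ref{gas}) the distant particle contributes $2\pi\Gamma(1+\lambda)/m^2$.
Without it the right side of Eq.~(\ref{degree}) becomes $1$, which the factor $L$
in Eq.~(\ref{hole}) compensates. Steps (viii) and (ix) apply as before, except that
no cluster now contains all the excitations. The factors $z_l^{-\lambda/2}$ keep
the origin of the pseudo-momenta fixed. In the thermodynamic limit the hole
propagator is therefore
\begin{equation}
\langle0|\psi_\sigma^\dagger(x,t)\psi_\sigma(0,0)|0\rangle
=\Gamma(1+\lambda)\sum_W\int d^nv\;F_W(v)\,e^{i(Qx-Et)} .
\label{green}
\end{equation}
The sum now runs over the finitely many words with $\sum_i\be_i=-\bb_\sigma$,
integer height at every Fermi point, and no vanishing $S_i$.

In conclusion, the density correlations and the hole propagators of the
$K$-component CSM have been found for arbitrary populations. The finite-size
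formulas (\ref{finite}) and (\ref{hole}) hold at every positive coupling, and the
limits (\ref{main}) and (\ref{green}) at every positive rational one. The
excitations have charges that depend on their zone, and the scalar products of
these charges, which express their mutual statistics, fix all the exponents in the
form factor. The thermodynamic limit at irrational coupling, the particle
propagator, and the color-changing correlations of polarized states are not treated
here.

\end{document}
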